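# Three-loop RG functions of the massive φ⁴ field theory in general dimensions, and an obstruction at four loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization-group (RG) functions of the massive $O(N)$ $\phi^4$ theory are found explicitly to three loops for every dimension $d<4$. They are linear combinations of four functions of $d$, each given by Gamma functions and geometrically convergent nested hypergeometric series. At $d=2$ the coefficients reduce to $\zeta(3)$ and one Clausen value. We also prove that the four-loop coefficient of the $\beta$ function has no closed form of this kind.

## 1. Introduction

Critical exponents vary with the dimension of space, but few methods display this variation in explicit form. The $\varepsilon$ expansion [1] describes it near $d=4$. Parisi's massive field theory [2] applies at any fixed $d<4$, at the price that each Feynman integral becomes a complicated function of $d$.

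Most work in the massive scheme concerns integer dimensions. Long numerical series are known for $d=3$ [3] and $d=2$ [4]. The three-loop integrals at $d=3$ were treated analytically by Rajantie [5] and Broadhurst [6].

For non-integer $d$, Holovatch and Shpot [7] computed the two-loop integrals numerically. Holovatch and Krokhmal's'kii [8] tabulated the three-loop ones, and Holovatch and Yavors'kii [9] studied diluted magnets at that order. Shpot [10] then expressed the two-loop RG functions through one Gauss hypergeometric function and proposed extending the explicit calculation to three loops.

Useful tools have been developed in high-energy physics, above all the dimensional recurrences of Tarasov [11] and Lee [12]. Several three-loop vacuum integrals have been studied in general $d$ [12–15]. Section 5 describes what we take from this work.

Our aim is to settle how far the closed forms of [10] extend. Sections 2 and 3 give the complete three-loop RG functions for all $N$ and all $d<4$, in equations (5), (6), (10), (11) and (17)–(19). Section 4 evaluates them exactly at $d=2$. Section 6 shows that the class of functions sufficient at two and three loops fails at four.

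## 2. Three-loop RG functions and Feynman integrals

Consider the $O(N)$ model with bare mass $m_0$ and interaction $u_0(\phi^2)^2/4!$, renormalized at zero momentum. We use dimensional regularization and write $\varepsilon=4-d$, $\int_p=\int d^dp/\pi^{d/2}$ and $G(p)=1/(p^2+1)$. The one-loop integrals are

$$T=\int_pG=\Gamma(1-\tfrac d2),\qquad D=\int_pG^2=\Gamma(2-\tfrac d2),\qquad B_n(p)=\int_kG^{n+1}(k)\,G(k+p),$$

with $B\equiv B_0$. We need four vacuum integrals,

$$S=\int_pBG,\quad Q=\int_pB^2,\quad V=\int_pB^2G,\quad M=\int_{k_1,k_2,k_3}\prod_{\alpha}G(k_\alpha)\prod_{\alpha<\beta}G(k_\alpha-k_\beta).\tag{1}$$

The graphs of the vertex functions give the following combinations, all finite for $d<4$:

$$\begin{aligned}
&i=\frac{\int BG^2}{D^2},\qquad x=\frac{\int B^2G^2}{D^3},\qquad y=\frac{\int BB_1G}{D^3},\qquad b=\frac{\int B_1^2}{D^3},\qquad t=\frac{M}{D^3},\\
&z=\frac{\int BB_2-S\int G^3}{D^3},\qquad j=\frac{\int B\,\nabla^2G}{2d\,D^2},\qquad \ell=\frac{\int B^2\,\nabla^2G}{2d\,D^3}.
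\end{aligned}\tag{2}$$

Here $i$ and $j$ are the two-loop functions of [10], and $z$ is the mass-subtracted sunrise insertion. We put $f=i-\frac12$ and $w=3(i-b)-2z$.

Let $m_1^2=\Gamma^{(2)}(0)$ and $\lambda=\frac16u_0(4\pi)^{-d/2}D\,m_1^{-\varepsilon}$. Define $A=\Gamma^{(4)}(0)/u_0$, $Z^{-1}=\partial_{p^2}\Gamma^{(2)}(0)$ and $C=\partial m_0^2/\partial m_1^2$. The standard graph weights [16] give, to three loops,

$$\begin{aligned}
A&=1-(N+8)\lambda+A_2\lambda^2-A_3\lambda^3,\\
Z^{-1}&=1-2(N+2)j\lambda^2+2(N+2)(N+8)\ell\lambda^3,\\
C&=1+(N+2)\left\{\lambda-6i\lambda^2+2[(N+8)(x+4y)-(N+2)w]\lambda^3\right\}.
\end{aligned}\tag{3}$$

With $P_1=3N^2+22N+56$ and $P_2=N^2+20N+60$, the coefficients are

$$\begin{aligned}
A_2&=N^2+6N+20+4(5N+22)i,\\
A_3&=N^3+8N^2+24N+48+P_1(4i+4x+2b)+P_2(4x+16y)\\&\quad+4(N+2)(N+8)z+8(5N+22)t.
\end{aligned}$$

The renormalized mass is $m^2=Zm_1^2$. The coupling, normalized as in [10], is $u=(N+8)g$ with $g=\lambda AZ^{d/2}$. The variable $\lambda_0=\lambda Z^{-\varepsilon/2}$ is proportional to $m^{-\varepsilon}$, and

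$$g=\lambda_0\left[1-(N+8)\lambda_0+a_2\lambda_0^2-a_3\lambda_0^3\right],\tag{4}$$

$$a_2=A_2+4(N+2)j,\qquad a_3=A_3+(N+2)(N+8)[(4+\varepsilon)j+4\ell].$$

The RG functions are $\beta=m\partial_mu$, $\gamma_\phi=m\partial_m\ln Z$ and $\bar\gamma_{\phi^2}=-m\partial_m\ln C$, where $m\partial_m=-\varepsilon\lambda_0\partial_{\lambda_0}$. Inverting (4), we obtain

$$\begin{aligned}
\beta&=-\varepsilon u\left[1-u+\beta_2g^2-\beta_3g^3+\beta_4g^4-\dots\right],\\
\gamma_\phi&=\varepsilon(N+2)\left[-4jg^2+(N+8)(6\ell-8j)g^3\right]+O(g^4),\\
\bar\gamma_{\phi^2}&=\varepsilon(N+2)\left\{g-12fg^2+\left[(N+8)Y+(N+2)\big(6i+(3\varepsilon-4)j-6w\big)\right]g^3\right\}+O(g^4).
\end{aligned}\tag{5}$$

Here $\beta_2=2a_2-2(N+8)^2$ and $\beta_3=3a_3-8(N+8)a_2+5(N+8)^3$. Explicitly,

$$\begin{aligned}
\beta_2&=8[(5N+22)f+(N+2)j],\\
\beta_3&=P_1X+2P_2Y+(N+2)(N+8)W+24(5N+22)t,\\
X&=12x+6b-20i+4,\qquad Y=6x+24y-32i+10,\\
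W&=18(i-b)-6w+12\ell+(3\varepsilon-20)j.
\end{aligned}\tag{6}$$

It remains to calculate the functions (2).

## 3. Explicit calculations in general dimensions

### Reduction to four integrals

Write $r=p^2$ and $F=1+r\xi(1-\xi)$, so that $B=D\int_0^1F^{-\varepsilon/2}d\xi$. Integration of $\partial_\xi[(1-2\xi)F^{-\varepsilon/2}]$ over $\xi$, and dimensional analysis, give respectively

$$(r+4)B_1=D-(d-3)B,\qquad 2B_1=r\,\partial_rB+\tfrac\varepsilon2B.\tag{7}$$

Put $K=\int BB_1$. The first three relations below are the mass derivatives of $S$, $Q$ and $V$. The fourth is the first identity in (7), multiplied by $BG$ and integrated:

$$\begin{aligned}
3D^2i&=(3-d)S,& K&=\tfrac18(8-3d)Q,\\
D^3(x+4y)&=\tfrac12(10-3d)V,& 3D^3y&=DS-(d-3)V-K.
\end{aligned}\tag{8}$$

Next apply $\int_p(\frac d2+r\partial_r)(\cdot)=0$ to $(r+4)B_1^2$. With (7) and $\int B_1=DT$, this gives

$$4\varepsilon D^3b=D^3+\tfrac12(d-3)(3d-10)K.\tag{9}$$

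The quantity $D^3w$ is the derivative of $K-DS$ with respect to the squared mass. Hence, by (8),

$$w=\frac{(3d-10)(K-DS)}{2D^3}=(1-\varepsilon)x+\left(1+\frac\varepsilon2\right)y.\tag{10}$$

For $j$ and $\ell$ we use $\nabla^2G=2\varepsilon G^2-8G^3$. Dimensional analysis and (7) give, for $n=1,2$,

$$\begin{aligned}
2\int B^nG^3+2n\int B^{n-1}B_1G^2&=\tfrac12(n+1)\varepsilon\int B^nG^2,\\
3\int B^{n-1}B_1G^2&=D\int B^{n-1}G^2-(d-3)\int B^nG^2-\int B^{n-1}B_1G.
\end{aligned}$$

Since $\int B_1G=D^2i$, it follows that

$$j=\frac{4-(4+d)i}{3d},\qquad \ell=\frac{8(i-y)}{3d}-\frac{2x}{3}.\tag{11}$$

The first formula is that of [10], and the second is its three-loop counterpart.

### Recurrences in the dimension

An integral in $d+2$ dimensions equals a $d$-dimensional one with a Gram determinant inserted; see [12], eq. (8). For a function $\Phi(r)$ and for the bubble, this rule reads

$$\int_p^{(d+2)}\Phi=\frac2d\int_pr\,\Phi,\qquad (d-1)B^{(d+2)}=T-\tfrac12(r+4)B.\tag{12}$$

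The moments $R_n=\int r^nB$ are products of tadpoles: $R_0=T^2$, $R_1=-2T^2$ and $R_2=4(1+1/d)T^2$. For $Q_n=\int r^nB^2$, integration by parts of $r^n(r+4)B^2$ with (7) gives

$$\left(\tfrac{3d}2+n-3\right)Q_{n+1}=-(2d+4n-4)Q_n-4DR_n.\tag{13}$$

Inserting (12) into (1) and using $rG=1-G$, we find

$$\begin{aligned}
S^{(d+2)}&=\frac{3(S-T^2)}{d(d-1)},\\
Q^{(d+2)}&=\frac{Q_3+8Q_2+16Q_1-4T(R_2+4R_1)}{2d(d-1)^2},\\
V^{(d+2)}&=\frac{Q_2+7Q_1+9Q-9V+12TS-8T^3}{2d(d-1)^2}.
\end{aligned}\tag{14}$$

For $M$ the inserted factor is $8\det(k_\alpha\cdot k_\beta)/[d(d-1)(d-2)]$. Label the six denominators $E_e$ by the edges of the tetrahedron with vertices $0,k_1,k_2,k_3$, and let $\bar e$ be the edge opposite to $e$. The Cayley–Menger formula becomes

$$4\det(k_\alpha\cdot k_\beta)=\sum_{\rm paths}EEE-\sum_{\rm faces}EEE-\sum_eE_e^2E_{\bar e}-\sum_{\rm adjacent}EE+\sum_eE_e^2+\sum_eE_e-2.$$

There are twelve three-edge paths, four faces and twelve adjacent pairs. After division by $\prod E_e$, the seven terms integrate to

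$$12T^3,\quad-4T^3,\quad-6(Q_1+Q),\quad-12ST,\quad12ST-3V-3Q,\quad6V,\quad-2M.$$

The fifth uses $\int_k(k+p/2)^2G(k)G(k+p)=T-(1+r/4)B$ and the vanishing of the term odd in $k+p/2$. By (13), $3Q_1=4T^3-4Q$. The sum therefore collapses to

$$M^{(d+2)}=\frac{2\,(3V-Q-2M)}{d(d-1)(d-2)}.\tag{15}$$

Let $s(a),q(a),v(a),\mu(a)$ denote $S/T^2,Q/T^3,V/T^3,M/T^3$ in dimension $2-2a$. These integrals converge for $a>0$. With a prime marking the argument $a+1$, equations (13)–(15) become

$$\begin{aligned}
s&=\frac{3a}{2(2a+1)}(s'-1),\\
q&=\frac{32a^2(a+1)}{3(2a+1)(3a+1)(3a+2)}\left[q'-\frac{11a+8}{8(a+1)}\right],\\
v&=\frac{a^2}{(2a+1)^2}\left[\frac94v'-3s'+\frac{(2-13a)q'+4(7a+4)}{12(3a+2)}\right],\\
\mu&=\frac{a^2\,(2\mu'-3v'+q')}{2(2a+1)(a+1)}.
\end{aligned}\tag{16}$$

We use these once at $a=\varepsilon/2-1$, which corresponds to dimension $d$. Together with (8) and (9), they give

$$\boxed{\begin{aligned}
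i&=\frac{1-s}{2-\varepsilon},\qquad b=\frac{2(1-q)}{3(2-\varepsilon)},\qquad y=\frac{2-6s-5q+9v}{6(1-\varepsilon)(2-\varepsilon)},\\
x&=\frac{8-12\varepsilon+12(5\varepsilon-2)s+(10-27\varepsilon)q-9(2+\varepsilon)v}{12(1-\varepsilon)^2(2-\varepsilon)},\\
t&=\frac{2(2\mu-3v+q)}{\varepsilon(1-\varepsilon)(2-\varepsilon)},
\end{aligned}}\tag{17}$$

where $s,q,v,\mu$ are now taken at $a=\varepsilon/2$. The singularities at $\varepsilon=1,2$ here, and at $d=0$ in (11), are removable because the functions (2) are regular there.

### Solution of the recurrences

The combination $\tilde v=3v-2s^2$ decouples from $s$:

$$\tilde v=\frac{9a^2}{4(2a+1)^2}\left[\tilde v'-\frac{(13a-2)q'+26a+20}{9(3a+2)}\right].$$

Each of $s,q,\tilde v,\mu$ thus obeys an equation of the form

$$\Phi(a)=\frac{H(a)}{H(a+1)}\,[\Phi(a+1)-h(a)].$$

The homogeneous solutions are $H_s$, $H_q$, $H_s^2$ and $H_\mu$ respectively, where

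$$\begin{aligned}
H_s&=\sqrt\pi\left(\frac43\right)^{a+1/2}\frac{\Gamma(a+\frac12)}{\Gamma(a)},\qquad
H_\mu=2^{a+1}\pi^{3/2}\frac{\Gamma(a+\frac12)\Gamma(a+1)}{\Gamma(a)^2},\\
H_q&=\frac{\sqrt{3\pi}}2\left(\frac{27}{16}\right)^a\frac{\Gamma(a+\frac13)\Gamma(a+\frac12)\Gamma(a+\frac23)}{\Gamma(a)^2\Gamma(a+1)}.
\end{aligned}\tag{18}$$

After $n$ iterations the remainder is $H(a)\,\Phi(a+n)/H(a+n)$. Appendix A proves that $\Phi/H\to1$ at infinity in all four cases. The remainder therefore tends to $H(a)$, and no periodic function of $a$ is left undetermined.

Write $a_n=a+n$ and $p_n=(\frac34)^n(a)_n/(a+\frac12)_n$, with $(a)_n$ the Pochhammer symbol. For every $a>0$ we obtain

$$\boxed{\begin{aligned}
s(a)&=H_s+1-{}_2F_1\left(a,1;a+\tfrac12;\tfrac34\right),\\
q(a)&=H_q-\frac1{8a}\sum_{n\ge1}\left(\frac{16}{27}\right)^n\frac{(a)_n^3\,(11a_n-3)}{(a+\frac13)_n(a+\frac12)_n(a+\frac23)_n},\\
v(a)&=\frac23s(a)^2+\frac13H_s^2-\frac1{27}\sum_{n\ge1}p_n^2\,\frac{(13a_n-15)\,q(a_n)+26a_n-6}{3a_n-1},\\
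\mu(a)&=H_\mu-\frac12\sum_{n\ge1}\frac{(a)_n^2\,[3v(a_n)-q(a_n)]}{2^n(a+\frac12)_n(a+1)_n}.
\end{aligned}}\tag{19}$$

Successive substitution makes $v$ a double and $\mu$ a triple sum of hypergeometric terms. By (18), the four series converge geometrically, with ratios $3/4$, $16/27$, $243/256$ and $8/9$.

The functions $1,s,q,v,\mu$ grow at the distinct exponential rates $1,\frac43,\frac{27}{16},\frac{16}9,2$. They are therefore linearly independent over the rational functions of $d$, and no further relation like (11) can remove one of them.

## 4. Exact results in two dimensions

At $d=2$, put $r=4\sinh^2(\theta/2)$. Then $D=1$, $B=\theta/\sinh\theta$ and $\int_p=\int_0^\infty2\sinh\theta\,d\theta$. From the expansion

$$\frac1{\sinh\theta\,(2\cosh\theta-1)}=\frac13\sum_{n\ge1}\left[3+(-1)^n-4\cos\frac{n\pi}3\right]e^{-n\theta}$$

and the geometric series for $1/\sinh\theta$, we get $V=\frac{11}9\zeta$ and $Q=7\zeta$, where $\zeta\equiv\zeta(3)$.

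Near four dimensions the tetrahedron has the known pole $M=4\zeta/\varepsilon+O(1)$; see [15], eq. (5.15). The limit $d\to2$ of (15) then gives $3V-Q-2M=-4\zeta$, so $M=\zeta/3$.

The two-loop value is [10]

$$c\equiv i(2)=\frac4{3\sqrt3}\,\mathrm{Cl}_2\!\left(\frac\pi3\right)=0.7813024129\ldots$$

Equations (8)–(11) now yield

$$\begin{aligned}
&x=\tfrac{85}{27}\zeta-4c,\qquad y=c-\tfrac{19}{108}\zeta,\qquad b=\tfrac18+\tfrac7{16}\zeta,\qquad t=\tfrac13\zeta,\\
&w=6c-\tfrac72\zeta,\qquad j=\tfrac23-c,\qquad \ell=\tfrac83c-\tfrac{151}{81}\zeta.
\end{aligned}$$

Hence

$$\begin{aligned}
\beta_3={}&\left(\tfrac{68}3-240c+\tfrac{3815}{27}\zeta\right)N^2+\left(\tfrac{1166}3-2496c+\tfrac{38423}{27}\zeta\right)N\\
&+\tfrac{3842}3-7200c+\tfrac{109367}{27}\zeta.
\end{aligned}\tag{20}$$

The coefficients of $g^3$ in $\gamma_\phi$ and $\bar\gamma_{\phi^2}$ are respectively

$$(N+2)(N+8)\left(48c-\tfrac{32}3-\tfrac{604}{27}\zeta\right),$$

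$$2(N+2)\left[(N+8)\left(10-32c+\tfrac{44}3\zeta\right)+(N+2)\left(\tfrac43-32c+21\zeta\right)\right].$$

In decimals, (20) is $5.000276N^2+149.15186N+524.37660$. This agrees with the numerical series of Orlov and Sokolov [4].

## 5. How do the results compare with earlier calculations?

Pelissetto and Vicari [13] gave an algorithm reducing zero-momentum three-loop graphs to the four integrals (1). The recurrence for $S$ is due to Davydychev and Tausk [17]. The recurrence and series for $Q$ are equivalent to eqs. (25) and (34) of Lee [12]. Kalmykov [14] found a different hypergeometric representation of $V$. Kniehl, Pikelner and Veretin [15] used series from dimensional recurrences to compute $V$ and $M$ to high precision near $d=4$. Fixing periodic functions by asymptotics in $d$ is Tarasov's idea [11].

We claim no priority for these ingredients. To our knowledge, the explicit three-loop RG functions, their exact two-dimensional form and the result of Section 6 are new.

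Two more checks are available. At $d=3$ one has $i=\frac23$, $b=\frac12$, and

$$y=\tfrac43\ln\tfrac43,\qquad x=\tfrac{\pi^2}3+4\,\mathrm{Li}_2(-\tfrac13)-4y.$$

With $t=0.1739006$ [6], equation (6) gives $\beta_3=1.348943N^2+54.9404N+199.640$, in agreement with [3].

Near $d=4$ we have $s=\frac34c\,\varepsilon^2+O(\varepsilon^3)$ and $q,v=O(\varepsilon^3)$. Up to $O(\varepsilon^3)$,

$$X=-2s,\qquad Y=4\varepsilon^2-2s,\qquad W=\tfrac43s-\tfrac74\varepsilon^2,\qquad t=\tfrac12\zeta\varepsilon^2.$$

The Clausen constant cancels from $\omega=\beta'(u^*)$, and we recover the known expansion [16]

$$\omega=\varepsilon-\frac{3(3N+14)}{(N+8)^2}\varepsilon^2+\frac{33N^3+538N^2+4288N+9568+96(N+8)(5N+22)\zeta}{4(N+8)^4}\varepsilon^3+\dots$$

## 6. Can one go on to four loops?

We first make "closed form" precise. A sequence is *d'Alembertian* [18] if, for large $n$, it is annihilated by a product of first-order difference operators with coefficients in $\mathbb C(n)$. Such sequences form a ring. It contains all hypergeometric terms and is closed under summation, so it contains all nested sums of the type (19), with arbitrary complex arguments and parameters.

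The coefficients $\beta_L$ continue analytically to all $\varepsilon>0$. By (16), $\beta_2$ and $\beta_3$ are d'Alembertian at $\varepsilon=2n$. We now prove:

> For every $N>0$, the sequence $\beta_4(\varepsilon=2n)$ is not d'Alembertian.

### One graph dominates

Consider an $L$-loop vacuum integral with fixed propagator powers and a polynomial numerator, at $\varepsilon=2n$. Its Schwinger integrand is a polynomial times $e^{-\sum\alpha_e}U^{n-n_0}$. Here $U$ is the first Symanzik polynomial and $n_0$ is fixed. Integrating over the overall scale shows that the integral, divided by $D^L$, is $O(n^\kappa\rho^n)$ for some $\kappa$, where

$$\rho=\max\Big\{U(\alpha):\ \alpha_e\ge0,\ \sum\alpha_e=L\Big\}.$$

Suppose loop momenta can be chosen in $\mathbb R^L$ so that every line momentum has length at most 1, and let $\mathcal G$ be their Gram matrix. Write $U=\det\Lambda$, where $\Lambda$ is the matrix of the quadratic form $\sum\alpha_ek_e^2$. Then $\operatorname{tr}\Lambda\mathcal G\le L$, and the arithmetic–geometric mean inequality gives $\rho\le1/\det\mathcal G$.

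The nonzero line momenta of any three-loop graph can be taken, up to sign, among the six of $M$. A regular unit tetrahedron has $\det\mathcal G=\frac12$, so $\rho\le2$. Likewise $\rho\le\frac43$ at two loops and $\rho=1$ at one loop.

Now add a line, or a path, parallel to a line carrying momentum $k$. Assign them the momenta $k/2\pm k_\perp$, with $k_\perp^2=\frac34$ in a new orthogonal direction. This multiplies $\det\mathcal G$ by $\frac34$. Every four-loop graph with such a parallel pair therefore has $\rho\le\frac83$. We call a sequence *negligible* if it is $O(n^\kappa(8/3)^n)$ for some $\kappa$.

Tadpoles are removed by the mass renormalization. A four-loop self-energy graph has four vertices and seven lines, so it has a multiple line. A four-loop vertex graph has five vertices and eight lines. If it has no multiple line, it is $K_5$ with two edges removed. If these edges are adjacent, the graph has a path parallel to a line. If they are disjoint, it is the wheel with four spokes.

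Products of lower-loop graphs with four loops in total have $\rho\le2$. Hence

$$\beta_4=\text{const}\cdot\mathcal W+\text{negligible terms},\tag{21}$$

where $\mathcal W$ is the wheel divided by $D^4$. The constant is nonzero, because the group factor of the wheel is positive for $N>0$.

The wheel has 45 spanning trees, so $U=\frac{45}{16}>\frac83$ at $\alpha_e=\frac12$. Its integrand is positive, and thus $\mathcal W$ is not negligible.

### A recurrence for the wheel

The denominators of the wheel are $k_\alpha^2+1$ and $(k_\alpha-k_{\alpha+1})^2+1$, with $\alpha$ taken modulo 4. Complete them to a basis of scalar products by $\xi=1+k_1\cdot k_3$ and $\eta=1+k_2\cdot k_4$.

Contracting any line of the wheel creates a double line. Terms with a cancelled denominator are therefore negligible, and we write $\simeq$ for equality modulo such terms. When all denominators vanish, the Gram determinant equals

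$$\Delta=\xi\eta\,\Pi,\qquad \Pi=3-2\xi-2\eta+\xi\eta.$$

In Baikov's representation [19] (see [12], eq. (5)), one integrates over scalar products with the Gram determinant raised to the power $\tau-1$, where $\tau=(d-3)/2$. Let $[\Phi]_\tau$ be the wheel with polynomial numerator $\Phi(\xi,\eta)$, without the Gamma-function prefactor of that representation. Restoring the prefactor, and dividing by $D^4$, only inserts rational functions of $d$ into the relations below. The dimension shift and integration by parts read

$$[\Delta\Phi]_\tau\simeq[\Phi]_{\tau+1},\qquad [\partial_\xi\Phi]_\tau+(\tau-1)[\Phi\,\partial_\xi\Delta]_{\tau-1}\simeq0.$$

Put $m_{jk}=[\xi^j\eta^k]_\tau$, which is symmetric in $j,k$. The choice $\Phi=\xi^{j+1}\eta^k\Pi$ gives

$$(\tau+j)[\xi^j\eta^k\Pi]_\tau\simeq\tau\,(2m_{j+1,k}-m_{j+1,k+1}).\tag{22}$$

Let $J=m_{00}$ and $J_1=m_{00}-m_{10}$. The cases $(j,k)=(0,0),(1,0),(0,1)$ yield

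$$m_{11}\simeq\tfrac32J-3J_1,\qquad m_{21}\simeq3J-\frac{3(5\tau+2)}{2\tau+1}J_1.$$

The cases $(1,1)$ and $(2,1)$ yield

$$(2\tau+1)J(\tau+1)\simeq\tau(3m_{11}-2m_{21}),\qquad 2(\tau+1)J_1(\tau+1)\simeq\tau\,m_{21}.$$

The vector $\mathbf J=(J,\tau J_1)^{\mathsf T}$ therefore satisfies

$$\mathbf J(\tau+1)\simeq\frac{3\tau}{2(2\tau+1)}\,\mathcal M\,\mathbf J(\tau),\qquad
\mathcal M=\begin{pmatrix}-1&\dfrac{8\tau+2}{\tau(2\tau+1)}\\[2mm]2\tau+1&-\dfrac{5\tau+2}\tau\end{pmatrix}.\tag{23}$$

Appendix B shows that this system has no invariant line over $\mathbb C(\tau)$. Eliminating $J_1$, we obtain an irreducible second-order difference operator $\mathcal R$ over $\mathbb C(n)$ such that $\mathcal R\mathcal W$ is negligible. By (21), so is $\mathcal R\beta_4$.

Suppose that $\mathcal L\beta_4=0$, with $\mathcal L$ a product of first-order operators. The orders of the irreducible factors of an operator do not depend on the factorization [20]. Thus $\mathcal R$ is not a right factor of $\mathcal L$, and their greatest common right divisor is 1. The Euclidean algorithm gives operators with rational coefficients such that $\mathcal A\mathcal L+\mathcal B\mathcal R=1$.

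Then $\beta_4=\mathcal B\mathcal R\beta_4$ is negligible. This contradicts (21) and completes the proof.

## 7. Concluding remarks

All three RG functions are now explicit to three loops. For example, (5) and (11) give

$$\gamma_\phi=\varepsilon(N+2)\left\{\frac{4[(4+d)i-4]}{3d}\,g^2+(N+8)\left[\frac{8[(10+d)i-6y-4]}{3d}-4x\right]g^3\right\}+O(g^4),$$

with $i,x,y$ given by (17)–(19). Models with other quartic symmetries and a single mass, such as the diluted magnets of [9], involve the same integrals with different group weights.

We have not calculated the four-loop term. Section 6 shows that no formula of the present type can represent it. It does not exclude formulas built on solutions of higher-order recurrences such as (23).

## Appendix A. The limit of large $a$

In dimension $2-2a$, an integral (1) with $E$ lines and $L$ loops equals $\int_{\alpha>0}d^E\alpha\,e^{-\sum\alpha_e}U^{a-1}$. After the rescaling $\alpha\to(a-1)\alpha$, the exponent is $(a-1)(\ln U-\sum\alpha_e)$.

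This function is concave, because $U$ is the determinant of a positive matrix linear in $\alpha$. An interior stationary point with nondegenerate Hessian is therefore its unique maximum. At such a point $\partial_eU=U$ and $\sum\alpha_e=L$. The negative Hessian of $\ln U$ is $\mathcal H_{ef}=1-\partial_e\partial_fU/U$, with $\mathcal H_{ee}=1$. Direct substitution gives:

| | $\alpha_e$ | $U$ | $\mathcal H_{ef}$, $e\ne f$ | $\det\mathcal H$ |
|---|---|---|---|---|
| $S$ | $2/3$ | $4/3$ | $1/4$ | $27/32$ |
| $Q$ | $3/4$ | $27/16$ | $1/9$ | $2048/2187$ |
| $V$ | $2/3$ in the bubbles, $1/3$ on the fifth line | $16/9$ | $1/16$ between different bubbles, otherwise $1/4$ | $729/1024$ |
| $M$ | $1/2$ | $2$ | $0$ for opposite lines, otherwise $1/4$ | $1/2$ |

By Laplace's method and Stirling's formula, the integral divided by $T^L=\Gamma(a)^L$ is asymptotic to

$$U^{a-1}(2\pi a)^{(E-L)/2}(\det\mathcal H)^{-1/2}.$$

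Comparison with (18) gives $s\sim H_s$, $q\sim H_q$, $v\sim H_s^2$ and $\mu\sim H_\mu$. It follows that $\tilde v=3v-2s^2\sim H_s^2$ as well.

## Appendix B. Irreducibility of the system (23)

The argument follows the local analysis of hypergeometric solutions in [21]. Note that $\det\mathcal M=-3$. Suppose that

$$\mathcal M(\tau)\mathbf e(\tau)=\chi(\tau)\mathbf e(\tau+1),$$

with $\chi$ rational and $\mathbf e=(e_1,e_2)^{\mathsf T}$ a pair of coprime polynomials.

Since $\mathcal M_{12}\ne0$, we have $e_1\ne0$. The ratio $\varrho=e_2/e_1$ obeys

$$\varrho(\tau+1)\left[-1+\frac{(8\tau+2)\varrho}{\tau(2\tau+1)}\right]=2\tau+1-\frac{(5\tau+2)\varrho}\tau.$$

Comparing degrees at infinity forces $\varrho\sim\varrho_0\tau$, with $2\varrho_0^2+2\varrho_0-1=0$. Thus $\varrho_0=(-1\pm\sqrt3)/2$.

Apply an automorphism of $\mathbb C$ sending $\sqrt3$ to $-\sqrt3$. This gives a second solution $(\bar{\mathbf e},\bar\chi)$ with the other value of $\varrho_0$. The polynomial $\delta=\det(\mathbf e,\bar{\mathbf e})$ then has degree $2\deg e_1+1\ge1$, and

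$$\chi\bar\chi=-3\,\delta(\tau)/\delta(\tau+1).$$

Choose a class modulo $\mathbb Z$ containing roots of $\delta$. The right side has a zero at the rightmost of these roots, and a pole one unit to the left of the leftmost. So $\chi\bar\chi$ has a zero and a pole that differ by a nonzero integer.

However, $\mathcal M$ and $\mathcal M^{-1}$ are regular away from $\tau=0$ and $\tau=-\frac12$, and $\mathbf e$ never vanishes. Hence $\chi$ and $\bar\chi$ can have zeros or poles only at those two points. They do not differ by an integer, which is a contradiction.
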